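\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\Spec{\operatorname{Spec}}
\def\Ann{\operatorname{Ann}}
\def\SL{\operatorname{SL}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\ba{{\mathfrak a}}
\def\bc{{\mathfrak c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{setting}[thm]{Setting}

\title{Dense $F$-pure type does not descend under pure morphisms}
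\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a reduced complex algebra with an action of $\SL_2$ whose reduction modulo every prime is $F$-pure, while no reduction of its ring of invariants is $F$-pure. Hence being of dense $F$-pure type does not pass to pure subrings. The same construction shows that no algorithm decides whether a given singularity is of dense $F$-pure type.
\end{abstract}
\maketitle

\section{Introduction}
A map of rings $R\to S$ is called {\it pure} when it stays injective after tensoring with an arbitrary $R$-module. Split inclusions are pure, the basic example being the inclusion $S^G\subseteq S$ of the invariants of a complex reductive group $G$. In characteristic zero, mild singularities tend to pass from $S$ to $R$. Boutot \cite{Bou87} proved this for rational singularities, and Schoutens \cite{Sch05} for log terminal singularities of $\Q$-Gorenstein rings. For singularities of klt type it is due to Braun, Greb, Langlois and Moraga \cite{BGLM24} in the case of reductive quotients, and to Zhuang \cite{Zhu24} in general. Takagi and Yamaguchi \cite{TY24} treated pairs and adjoint ideals. Godfrey and Murayama \cite{GM22} proved that Du Bois singularities descend, with no normality assumption on either ring.

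$F$-purity is the positive characteristic counterpart of log canonicity. A complex algebra is of {\it dense $F$-pure type} if a Zariski dense set of its reductions to positive characteristic are $F$-pure. A normal $\Q$-Gorenstein ring with this property is log canonical by Hara and Watanabe \cite{HW02}. Takagi \cite{Tak13} derived the converse from the weak ordinarity conjecture of Musta\c{t}\u{a} and Srinivas \cite{MS11}.

In a fixed positive characteristic, a pure subring of an $F$-pure ring is clearly $F$-pure. This does not settle the question for dense $F$-pure type, because a pure map of complex algebras may cease to be pure modulo every prime (see \cite{HJPS23}). Ultraproducts have been the main tool for getting around this. With them, Yamaguchi \cite[Theorem 1.1]{Yam24} proved that dense $F$-pure type descends along a pure local map $R\to S$ of reduced local $\C$-algebras essentially of finite type, provided that $R$ is normal and $\Q$-Gorenstein.

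On the klt side, hypotheses of this kind have turned out to be removable. In \cite{Yam25} the ultraproduct method is extended to rings whose anti-canonical algebra is finitely generated. Ajit and Apsley \cite{AA26} recently proved Zhuang's theorem in full by reduction modulo $p$, using purity only on one finitely generated $R$-submodule of $S$. In view of these results and of the Du Bois case, one might expect that dense $F$-pure type descends with no assumption on $R$.

We show that this expectation is false. Our main result is the following.

\begin{thm}[Theorem \ref{main}]\label{intro main}
There is a homomorphism $R_\Z\to S_\Z$ of finitely generated $\Z$-algebras with the following properties.
\begin{enumerate}
\item For every field $k$, each of $R_k$ and $S_k$ is reduced and has two irreducible components, which are normal hypersurfaces of equal dimension.
\item $\SL_2(\C)$ acts on $S_\C$ with ring of invariants $R_\C$. The map $R_\C\to S_\C$ is pure, and so is the induced map of local rings at the origins.
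\item For every perfect field $k$ of positive characteristic, $S_k$ is $F$-split and $R_k$ is not $F$-pure at the origin.
\end{enumerate}
In particular, $S_\C$ is of $F$-pure type and $R_\C$ is not of dense $F$-pure type.
\end{thm}

The proof rests on a realization theorem (Theorem \ref{realization}). It turns an arbitrary finite system of linear functional equations into a ring, whose $F$-purity in characteristic $p$ is governed by the polynomial solutions of degree at most $2p-2$. The construction commutes with change of the coefficient ring. We apply it to a system that contains an Artin--Schreier equation and a $q$-difference equation, and whose solvability amounts to
\[
(x_1x_2x_3)^{p^2-p}\in (x_1^{p^2},x_2^{p^2},x_3^{p^2}).
\]
This membership is false when the $x_i$ are indeterminates. It is true when they are the maximal minors of a generic $2\times 3$ matrix, which is a classical fact (cf.~\cite{PS73}, \cite{HJPS23}). The new point is that a single Frobenius map of one fixed ring can detect exponents of size $p^2$. Some growth of this kind is unavoidable: the method of \cite{AA26} gives descent whenever the splittings of $S$ have degree $O(p)$ (Proposition \ref{bounded degree}).

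As an application of Theorem \ref{intro main}, we see that purity of all ultra-Frobenii does not imply dense $F$-pure type (Corollary \ref{ultra}). A second use of the realization theorem gives the following.

\begin{thm}[Theorem \ref{undecidable}]
There is no algorithm which, given polynomials with integer coefficients that define a reduced complex affine scheme, decides whether this scheme is of dense $F$-pure type.
\end{thm}

Our rings are not normal. We do not decide whether dense $F$-pure type descends between normal rings (Question \ref{question}), nor whether a normal ring of dense $F$-pure type is of log canonical type.

\section{Preliminaries}
\subsection{Frobenius splittings}
We fix notation and recall Fedder's lemma. See \cite{Fed83} and \cite[Chapter 1]{BK05} for proofs.

Let $k$ be a perfect field of characteristic $p>0$ and let $R$ be a finitely generated $k$-algebra.

\begin{defn}
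An additive map $\phi:R\to R$ is {\it $p^{-1}$-linear} if $\phi(a^pb)=a\phi(b)$ for all $a,b\in R$. It is a {\it splitting} if moreover $\phi(1)=1$, and $R$ is {\it $F$-split} if it has a splitting. We call $R$ {\it $F$-pure} at a maximal ideal $\m$ if the Frobenius map of $R_\m$ is pure.
\end{defn}

The ring $R$ is $F$-pure at $\m$ if and only if some $p^{-1}$-linear map $R\to R$ has image not contained in $\m$. It is $F$-split if and only if it is $F$-pure at every maximal ideal.

For a polynomial ring $T=k[t_1,\dots,t_N]$, let $\Phi_T$ be the $p^{-1}$-linear map given on monomials by
\[
\Phi_T(t_1^{a_1}\cdots t_N^{a_N})=
\begin{cases}
\prod_i t_i^{(a_i+1)/p-1} & \text{if $a_i\equiv -1 \bmod p$ for all $i$},\\
0 & \text{otherwise}.
\end{cases}
\]

\begin{prop}[{\cite[Lemma 1.6]{Fed83}}]\label{Fedder}
Every $p^{-1}$-linear map $T\to T$ equals $\Phi_T(U\cdot -)$ for a unique $U\in T$. It preserves an ideal $J$ if and only if $U\in J^{[p]}:J$. Every $p^{-1}$-linear map $T/J\to T/J$ is induced by such a $U$.
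\end{prop}

When a ring is presented as a quotient of a polynomial ring over a field by polynomials without constant term, its {\it origin} is the maximal ideal generated by the variables.

\subsection{Reduction modulo $p>0$}
A {\it model} of a finitely generated $\C$-algebra $R$ consists of a finitely generated subring $\Lambda\subseteq \C$ and a finitely generated $\Lambda$-algebra $R_\Lambda$ with $R_\Lambda\otimes_\Lambda\C\cong R$. For a closed point $\mu\in\Spec\Lambda$, put $R_\mu=R_\Lambda/\mu R_\Lambda$.

\begin{defn}
The ring $R$ is of {\it dense $F$-pure type} if $R_\mu$ is $F$-pure for a dense set of closed points $\mu$. It is of {\it $F$-pure type} if this holds for all closed points of a dense open set. The same terms are used for the local ring of $R$ at a closed point, by spreading out the point.
\end{defn}

These notions do not depend on the model (see \cite[Section 2]{MS11}). All our examples have models over $\Lambda=\Z$, and we write $R_k=R_\Z\otimes_\Z k$ for a field $k$.

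\subsection{Ultraproducts}
This subsection is needed only for Corollary \ref{ultra}. We refer to \cite{Sch03} and \cite[Section 2]{Yam25}.

Fix a non-principal ultrafilter on the set of primes and an isomorphism between $\C$ and the ultraproduct of the fields $\overline{\mathbb{F}_p}$. Let $R$ be the local ring at the origin of $R_\C$, where $R_\Z$ is defined by integer polynomials without constant term. The local rings $R_p$ of $R_{\overline{\mathbb{F}_p}}$ at the origin form an approximation of $R$. Their ultraproduct $R_\infty$ is faithfully flat over $R$. A sequence $\epsilon=(e_p)$ of natural numbers defines an endomorphism $F^\epsilon$ of $R_\infty$, the ultraproduct of the iterated Frobenius maps $F^{e_p}$. The composite $R\to R_\infty\xrightarrow{F^\epsilon}R_\infty$ is called an {\it ultra-Frobenius}.

\section{Main theorem}
\begin{setting}\label{systems}
Let $A$ be a polynomial ring over $\Z$ in finitely many variables, possibly none, and let $u=(u_1,\dots,u_r)$ be further variables. Let $\E$ be a system of equations
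\[
\sum_{j=1}^m a_{ej}(u)\,g_j(u)=\sum_{j=1}^m a'_{ej}(u)\,g_j(L_e(u)) \qquad (e=1,\dots,s)
\]
in unknown polynomials $g_1,\dots,g_m$. Here $a_{ej},a'_{ej}\in A[u]$ and $L_e\in A[u]^r$ are given.
\end{setting}

\begin{defn}
In Setting \ref{systems}, let $B$ be an $A$-algebra of characteristic $p>0$. A solution $(g_1,\dots,g_m)\in B[u]^m$ of $\E$ is {\it small} if every $g_j$ has degree at most $2p-2$ in every variable $u_i$. We write $\bc_\E(B)$ for the ideal of $B$ formed by the values $g_1(0)$ of the small solutions.
\end{defn}

Our first goal is a ring whose $F$-purity is controlled by $\bc_\E(B)$. It is obtained by gluing two hypersurfaces.

\begin{defn}
Let $P$ be a ring, and let $f=(f_1,\dots,f_l)$ and $f'=(f'_1,\dots,f'_l)$ be tuples in $P$ with $l\ge 2$. Take variables $z=(z_1,\dots,z_l)$ and $z'=(z'_1,\dots,z'_l)$, and put
\[
\mathscr{G}(f,f')=P[z,z']\Big/\Big(\sum_i f_iz_i,\ \sum_i f'_iz'_i,\ z_iz'_j \ (1\le i,j\le l)\Big).
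\]
\end{defn}

\begin{prop}\label{gluing}
Let $P$ be a polynomial ring over a field $k$. Suppose that each of the tuples $f$ and $f'$ has greatest common divisor $1$, and put $\mathscr{G}=\mathscr{G}(f,f')$.
\begin{enumerate}
\item $\mathscr{G}$ is reduced, and its irreducible components are the spectra of $H=P[z]/(\sum_i f_iz_i)$ and $H'=P[z']/(\sum_i f'_iz'_i)$.
\end{enumerate}
Suppose further that $k$ is perfect of characteristic $p>0$, and put $\ba=(f)^{p-1}\cap (f')^{p-1}\subseteq P$.
\begin{enumerate}
\setcounter{enumi}{1}
\item Every $p^{-1}$-linear map $\mathscr{G}\to\mathscr{G}$ preserves the ideal $(z,z')$. The induced map on $P=\mathscr{G}/(z,z')$ equals $\Phi_P(\sigma\cdot -)$ for some $\sigma\in\ba$.
\item For every $\sigma\in\ba$, the map $\Phi_P(\sigma\cdot -)$ on the subring $P\subseteq\mathscr{G}$ extends to a $p^{-1}$-linear map $\mathscr{G}\to\mathscr{G}$.
\end{enumerate}
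\end{prop}
\begin{proof}
(1) The polynomial $Q=\sum_i f_iz_i$ is linear in $z$ with coprime coefficients, so it is irreducible. Hence $H$ is a domain. We grade $H$ by the degree in $z$. Its positive part $H_+$ is nonzero because $l\ge 2$. The same holds for $H'$. By the defining relations,
\[
\mathscr{G}=P\oplus H_+\oplus H'_+=H\times_P H',
\]
and the assertion follows.

(2) Let $\phi$ be a $p^{-1}$-linear map on $\mathscr{G}$. If $ab=0$, then $b\phi(a)=\phi(b^pa)=0$. So $\phi$ preserves the annihilator of any ideal. By (1), we have $(z')=\Ann (z)$ and $(z)=\Ann (z')$. Thus $\phi$ induces maps on $H$, on $H'$ and on $P$. Write the last one as $\Phi_P(\sigma\cdot-)$.

By Proposition \ref{Fedder}, the map on $H$ comes from $\Phi_{P[z]}(U\cdot-)$ with $U\in (Q^{p-1})$. Let $U_0\in P$ be the coefficient of $(z_1\cdots z_l)^{p-1}$ in $U$. For $h\in P$, we have
\[
\Phi_{P[z]}(Uh)\equiv \Phi_P(U_0h) \mod (z),
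\]
so $\sigma=U_0$. All coefficients of $Q^{p-1}$ with respect to $z$ lie in $(f)^{p-1}$, and therefore $\sigma\in (f)^{p-1}$. By symmetry, $\sigma\in (f')^{p-1}$.

(3) Write $\sigma=\sum_{|\nu|=p-1}h_\nu f^\nu$ with $h_\nu\in P$. The multinomial coefficients $\binom{p-1}{\nu}$ are nonzero in $k$, so we may put
\[
U=Q^{p-1}\sum_{|\nu|=p-1}\binom{p-1}{\nu}^{-1}h_\nu\prod_i z_i^{p-1-\nu_i}.
\]
This polynomial is homogeneous of degree $l(p-1)$ in $z$, and its coefficient of $(z_1\cdots z_l)^{p-1}$ is $\sigma$. Hence $\Phi_{P[z]}(U\cdot-)$ induces a map on $H$ which sends degree $j$ to degree $j/p$, and to zero if $p\nmid j$. In particular it preserves $H_+$, and on $P$ it equals $\Phi_P(\sigma\cdot-)$. We construct a map on $H'$ in the same way. Together they define the required map on $H\times_PH'$.
\end{proof}

The next lemma expresses a congruence between two restrictions of a form as membership in a power of a fixed module.

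\begin{lem}\label{powers}
Let $B$ be a ring, and let $y$ and $y'$ be two sets of $N$ variables. Let $d\ge 3$, and let $I\subseteq B[y]$ be an ideal generated by monomials of degree at most $d$. For $j\ge 1$, let $E_j$ be the $B$-module of forms $G\in B[y,y']$ of degree $j$ such that
\[
G(y,0)-G(0,y)\in I.
\]
Call a monomial {\it mixed} if it involves both $y$ and $y'$. Then:
\begin{enumerate}
\item $E_j$ is generated by the mixed monomials, the sums $\mu(y)+\mu(y')$ for monomials $\mu$, and the monomials $\mu(y)\in I$, all taken of degree $j$.
\item $E_d^{\,n}=E_{nd}$ for every $n\ge 1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Modulo mixed monomials, we have
\[
G\equiv \big(G(y,0)-G(0,y)\big)+\big(G(0,y)+G(0,y')\big).
\]

(2) The defining congruence is stable under products, so $E_d^{\,n}\subseteq E_{nd}$. By induction, it remains to show that $V=E_dE_{(n-1)d}$ contains the generators of $E_{nd}$ when $n\ge2$.

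Let $\xi$ be a mixed monomial of degree $nd$, and let $a$ be its degree in $y$. If $2\le a\le nd-2$, then $\xi$ is a product of mixed monomials of degrees $d$ and $(n-1)d$, so $\xi\in V$. If $a=nd-1$, write $\xi=\mu(y)\xi'$ with $\deg\mu=d$. Then $\xi'$ is mixed, and
\[
\xi=\big(\mu(y)+\mu(y')\big)\xi'-\mu(y')\xi'.
\]
The last monomial has degree $(n-1)d-1\ge 2$ in $y$ and degree $d+1$ in $y'$. It lies in $V$ by the first case, and hence $\xi\in V$. The case $a=1$ is symmetric.

Now factor a monomial of degree $nd$ in $y$ as $\mu\mu'$ with $\deg \mu=d$. Modulo mixed monomials,
\[
(\mu\mu')(y)+(\mu\mu')(y')\equiv\big(\mu(y)+\mu(y')\big)\big(\mu'(y)+\mu'(y')\big)\in V.
\]
If the monomial lies in $I$, we can choose $\mu\in I$. Then $(\mu\mu')(y)\equiv\mu(y)\big(\mu'(y)+\mu'(y')\big)\in V$.
\end{proof}

A sum of unknowns cannot be read off multiplicatively, but it can be read off from the first order part of a ring homomorphism. This lets us rewrite $\E$ as a single congruence.

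\begin{lem}\label{encoding}
In Setting \ref{systems}, one can construct an integer $d\ge 3$, a finite set of variables $y$, an ideal $I\subseteq A[y]$ generated by quadratic monomials, and tuples $\alpha=(\alpha_0,\dots,\alpha_\ell)$ and $\beta=(\beta_0,\dots,\beta_\ell)$ of forms of degree $d$ in $A[y]$ with the following property. For every $A$-algebra $B$ of characteristic $p>0$, the ideal $\bc_\E(B)$ is the set of values $\tau(1,0,\dots,0)$, where $\tau\in B[W_0,\dots,W_\ell]$ runs through the forms of degree $p-1$ satisfying
\begin{equation}\label{congruence}
\tau(\alpha)-\tau(\beta)\in IB[y].
\end{equation}
\end{lem}
\begin{proof}
Let $C=A[u,\epsilon_1,\dots,\epsilon_m]/(\epsilon_1,\dots,\epsilon_m)^2$. Let $w=(w_0,\dots,w_\ell)$, with $w_0=1$, list the monomials $u^\nu$ and $u^\nu\epsilon_j$ with $0\le\nu_i\le 2$ for all $i$. For a form $\tau$ of degree $p-1$ over $B$, write
\[
\tau(w)=g_0+\sum_{j=1}^m g_j\epsilon_j\in C\otimes_AB .
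\]
The tuples $(g_0,\dots,g_m)$ that arise are exactly the tuples of polynomials of degree at most $2p-2$ in each $u_i$. Setting $u$ and all $\epsilon_j$ equal to zero gives $\tau(1,0,\dots,0)=g_0(0)$.

Let $\epsilon$ be a new variable. For $1\le e\le s$, define tuples $\alpha^{(e)}$ and $\beta^{(e)}$ in $A[u,\epsilon]$ by making the following substitutions in $w$:
\[
\alpha^{(e)}:\ u\mapsto u,\ \epsilon_j\mapsto a_{ej}\epsilon;
\qquad
\beta^{(e)}:\ u\mapsto L_e(u),\ \epsilon_j\mapsto a'_{ej}\epsilon .
\]
Then $\tau(\alpha^{(e)})\equiv\tau(\beta^{(e)})$ modulo $\epsilon^2$ if and only if $g_0(u)=g_0(L_e(u))$ and the $e$-th equation of $\E$ holds.

For $e=0$, put $\alpha^{(0)}=(1-\epsilon,0,\dots,0)$. Let $\beta^{(0)}$ be obtained from $w$ by $u\mapsto 0$, $\epsilon_1\mapsto\epsilon$ and $\epsilon_j\mapsto0$ for $j>1$. Modulo $\epsilon^2$, we have $(1-\epsilon)^{p-1}\equiv 1+\epsilon$, and so
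\[
\tau(\alpha^{(0)})\equiv g_0(0)+g_0(0)\epsilon,\qquad \tau(\beta^{(0)})\equiv g_0(0)+g_1(0)\epsilon.
\]
The congruence for $e=0$ therefore says that $g_0(0)=g_1(0)$.

If $\tau$ satisfies all $s+1$ congruences, then $(g_1,\dots,g_m)$ is a small solution and $\tau(1,0,\dots,0)=g_1(0)$. Conversely, every small solution comes from such a $\tau$, since we may take $g_0$ to be the constant $g_1(0)$.

It remains to merge the congruences. Choose $d\ge3$ at least as large as the degrees of all entries of the $\alpha^{(e)}$ and $\beta^{(e)}$, and homogenize these entries to degree $d$ with a new variable $v$. This does not affect divisibility of $\tau(\alpha^{(e)})-\tau(\beta^{(e)})$ by $\epsilon^2$. For each $e$, write $\alpha^{(e)}$ and $\beta^{(e)}$ in a separate copy of the variables $(v,u,\epsilon)$, and let $y$ be the union of these copies. Put
\[
\alpha=\sum_{e=0}^s\alpha^{(e)},\qquad \beta=\sum_{e=0}^s\beta^{(e)}.
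\]
Let $I$ be generated by the copies of $\epsilon^2$ and by all products of two variables from different copies. A form of positive degree lies in $IB[y]$ if and only if its restriction to each copy, obtained by setting the other variables to zero, is divisible by $\epsilon^2$. So \eqref{congruence} is equivalent to the $s+1$ congruences above.
\end{proof}

\begin{thm}\label{realization}
In Setting \ref{systems}, one can construct explicitly a finitely presented $A$-algebra $\mathscr{R}(\E)$ with the following properties. Let $B$ be a polynomial ring over a field $k$, equipped with any $A$-algebra structure, and let $\n_B$ be the ideal generated by the variables of $B$. Put $\mathscr{R}_B=\mathscr{R}(\E)\otimes_AB$.
\begin{enumerate}
\item $\mathscr{R}_B$ is reduced and has two irreducible components, which are normal hypersurfaces of equal dimension.
\end{enumerate}
Suppose further that $k$ is perfect of characteristic $p>0$.
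\begin{enumerate}
\setcounter{enumi}{1}
\item If $\bc_\E(B)\subseteq\n_B^{[p]}$, then $\mathscr{R}_B$ is not $F$-pure at the origin.
\item If $\bc_\E(B)=B$, then $\mathscr{R}_B$ is $F$-split.
\end{enumerate}
\end{thm}
\begin{proof}
Take $d,y,I,\alpha,\beta$ as in Lemma \ref{encoding}. Add $d$ new variables $t_1,\dots,t_d$ to the list $y$ and to the generators of $I$. Since $\alpha$ and $\beta$ do not involve them, condition \eqref{congruence} is unchanged. Let $N$ be the number of variables in $y$, and let $y'$ be a second copy of $y$. Put
\[
h_0=t_1\cdots t_d+\alpha_0(y)+\beta_0(y'),\qquad h_i=\alpha_i(y)+\beta_i(y')\quad(1\le i\le \ell).
\]
Let $\omega$ be the product of all $2N$ variables in $y$ and $y'$, and put $\pi=\omega/(t_1\cdots t_d)$. We define two tuples in $A[y,y']$.
\begin{itemize}
\item The tuple $f$ consists of $\pi h_0,\dots,\pi h_\ell$ and all monomials of degree $2N+1$ in $y,y'$.
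\item The tuple $f'$ consists of the products of $\pi$ with the generators of $E_d$ in Lemma \ref{powers}(1), and again all monomials of degree $2N+1$.
\end{itemize}
Repeating entries, we may assume that the tuples have the same length. Define $\mathscr{R}(\E)=\mathscr{G}(f,f')$. Then $\mathscr{R}_B$ is the ring $\mathscr{G}(f,f')$ formed over $P=B[y,y']$.

(1) Both tuples generate ideals of $P$ with radical $(y,y')$, so Proposition \ref{gluing} applies. The partial derivatives of $\sum_if_iz_i$ with respect to $z$ are the $f_i$. Hence the hypersurface $H$ is smooth outside the locus $y=y'=0$, which has codimension $2N-1\ge2$ in it. So $H$ is normal, and likewise $H'$.

For (2) and (3), put $n=p-1$ and grade $P$ by the degree in $y,y'$. We compute the homogeneous ideal $\ba=(f)^n\cap(f')^n$. It has no nonzero elements of degree less than $2Nn$. Its homogeneous elements of degree greater than $2Nn$ lie in $(y,y')^{[p]}$, because there are only $2N$ variables.

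In degree $2Nn$, the ideal $(f)^n$ consists of the elements $\pi^n\tau(h)$, where $\tau$ is a form of degree $n$ over $B$. In the same degree, $(f')^n$ equals $\pi^nE_{nd}$ by Lemma \ref{powers}(2). For $G=\tau(h)$, we have
\[
G(y,0)\equiv\tau(\alpha)\mod I,\qquad G(0,y)=\tau(\beta).
\]
Therefore the part of $\ba$ of degree $2Nn$ consists of the elements $\pi^n\tau(h)$ with $\tau$ satisfying \eqref{congruence}.

The only monomial in $y,y'$ of degree $2Nn$ outside $(y,y')^{[p]}$ is $\omega^n$. Its coefficient in $\pi^n\tau(h)$ is the coefficient of $(t_1\cdots t_d)^n$ in $\tau(h)$. Setting all variables of $y,y'$ other than $t_1,\dots,t_d$ to zero, we see that this coefficient is $\tau(1,0,\dots,0)$.

(2) By the above and Lemma \ref{encoding},
\[
\ba\subseteq \bc_\E(B)\,\omega^nP+(y,y')^{[p]}\subseteq(\n_B,y,y')^{[p]}.
\]
So for every $\sigma\in\ba$, the image of $\Phi_P(\sigma\cdot-)$ lies in $(\n_B,y,y')$. By Proposition \ref{gluing}(2), the image of every $p^{-1}$-linear map on $\mathscr{R}_B$ lies in the origin.

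(3) By Lemma \ref{encoding}, there is a form $\tau$ satisfying \eqref{congruence} with $\tau(1,0,\dots,0)=1$. Let $\omega_B$ be the product of the variables of $B$, and put $\sigma=\omega_B^n\pi^n\tau(h)\in\ba$. Among the monomials in $y,y'$ of degree $2Nn$, only $\omega^n$ has all exponents congruent to $-1$ modulo $p$. Hence
\[
\Phi_P(\sigma)=\Phi_P(\omega_B^n\omega^n)=1.
\]
By Proposition \ref{gluing}(3), the map $\Phi_P(\sigma\cdot-)$ extends to a splitting of $\mathscr{R}_B$.
\end{proof}

We now choose the system. The first step is to single out the polynomial $u^p$ by equations that do not depend on $p$.

\begin{lem}\label{Artin-Schreier}
Let $B$ be a ring of characteristic $p>0$, let $b\in B$, and let $\rho\in B[u]$ be a polynomial in one variable of degree at most $2p-2$. Then $\rho=bu^p$ if and only if $\rho(u+1)=\rho(u)+b$ and $u^2$ divides $\rho$.
\end{lem}
\begin{proof}
The polynomial $bu^p$ has both properties. Conversely, they imply that $\rho-bu^p$ is divisible by $u^2$ and invariant under $u\mapsto u+1$. The ring of invariants is $B[u^p-u]$. By the degree bound, $\rho-bu^p=\gamma_0+\gamma_1(u^p-u)$ with $\gamma_0,\gamma_1\in B$. Divisibility by $u^2$ forces $\gamma_0=\gamma_1=0$.
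\end{proof}

\begin{prop}\label{the system}
There is a system $\E$ over $A=\Z[x_1,x_2,x_3]$, as in Setting \ref{systems}, such that
\[
\bc_\E(B)=(x_1^{p^2},x_2^{p^2},x_3^{p^2})B:(x_1x_2x_3)^{p^2-p}
\]
for every prime $p$ and every $A$-algebra $B$ of characteristic $p$.
\end{prop}
\begin{proof}
Put $(\lambda_0,q_0)=(1,(x_1x_2x_3)^2)$, and $(\lambda_i,q_i)=(x_i,x_i^2)$ for $i=1,2,3$. We use one variable $u$ and unknowns $b_i,c_i,\rho_i,\eta_i,\theta_i$ for $0\le i\le 3$, where $b_0$ plays the role of $g_1$. The equations are
\begin{gather}
b_i(u)=b_i(0),\qquad c_i(u)=c_i(0),\label{E1}\\
\rho_i(u)+b_i(u)=\rho_i(u+1),\qquad \rho_i(u)=u^2\eta_i(u),\label{E2}\\
c_i(u)-\rho_i(u)+u\,\theta_i(u)=\lambda_i\,\theta_i(q_iu),\label{E3}\\
c_0(u)=c_1(u)+c_2(u)+c_3(u).\label{E4}
\end{gather}
Each of them has the form required in Setting \ref{systems}. We determine the small solutions.

By \eqref{E1}, the $b_i$ and $c_i$ are constants. By Lemma \ref{Artin-Schreier}, \eqref{E2} then says that $\rho_i=b_iu^p$ and $\eta_i=b_iu^{p-2}$. These polynomials do have degree at most $2p-2$.

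Fix $i$ and drop it from the notation. Equation \eqref{E3} reads $bu^p-c=\Theta(\theta)$, where $\Theta(\theta)=u\theta(u)-\lambda\theta(qu)$. Define a $B$-linear map $\chi:B[u]\to B$ by
\[
\chi(u^j)=\lambda^jq^{j(j-1)/2}.
\]
Since $\Theta(u^j)=u^{j+1}-\lambda q^ju^j$, we have $\chi\circ\Theta=0$. So \eqref{E3} implies $c=b\chi(u^p)$. Conversely, the identity
\[
u^{j+1}-\chi(u^{j+1})=\Theta(u^j)+\lambda q^j\big(u^j-\chi(u^j)\big)
\]
shows by induction that $u^p-\chi(u^p)$ is the image under $\Theta$ of a polynomial of degree at most $p-1$. Thus \eqref{E3} can be solved with $\deg\theta\le 2p-2$ if and only if $c=b\lambda^pq^{p(p-1)/2}$.

With our choice of $\lambda_i$ and $q_i$, these conditions are
\[
c_0=b_0(x_1x_2x_3)^{p^2-p},\qquad c_i=b_ix_i^{p^2}\quad(i=1,2,3).
\]
The only remaining constraint on $b_0,\dots,b_3\in B$ is \eqref{E4}, and the proposition follows.
\end{proof}

Let $X=(X_{ij})$ be a $2\times3$ matrix of indeterminates. Let $\Delta_1,\Delta_2,\Delta_3$ be its maximal minors, with signs chosen so that $\sum_jX_{1j}\Delta_j=0$. The next lemma is well known, and we include its short proof.

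\begin{lem}\label{minors}
Let $k$ be a field of characteristic $p>0$. Then $(\Delta_1\Delta_2\Delta_3)^{p-1}\in(\Delta_1^p,\Delta_2^p,\Delta_3^p)$ in $k[X]$.
\end{lem}
\begin{proof}
The ideal $\p=(\Delta_1,\Delta_2,\Delta_3)$ is prime and does not contain $X_{13}$. Since $X_{13}\Delta_3\in(\Delta_1,\Delta_2)$, we have
\[
X_{13}(\Delta_1\Delta_2\Delta_3)^{p-1}\in(\Delta_1\Delta_2)^{p-1}(\Delta_1,\Delta_2)\subseteq\p^{[p]}.
\]
The Frobenius map of $k[X]$ is flat, so $\p^{[p]}:X_{13}^p=(\p:X_{13})^{[p]}=\p^{[p]}$.
\end{proof}

\begin{thm}\label{main}
Let $\E$ be the system of Proposition \ref{the system}. Regard $\Z[X]$ as an algebra over $A=\Z[x_1,x_2,x_3]$ by $x_i\mapsto\Delta_i$, and put
\[
R_\Z=\mathscr{R}(\E),\qquad S_\Z=R_\Z\otimes_A\Z[X].
\]
Then $R_\Z\to S_\Z$ has properties {\rm (1)--(3)} of Theorem \ref{intro main}.
\end{thm}
\begin{proof}
For a field $k$, we have $R_k=\mathscr{R}_{k[x]}$ and $S_k=\mathscr{R}_{k[X]}$. So property (1) is Theorem \ref{realization}(1).

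Let $k$ be perfect of characteristic $p>0$. Proposition \ref{the system} gives
\[
\bc_\E(k[x])=(x_1^p,x_2^p,x_3^p).
\]
Raising the membership in Lemma \ref{minors} to the $p$-th power, we also get $\bc_\E(k[X])=k[X]$. Property (3) now follows from Theorem \ref{realization}(2) and (3).

We prove (2). Write $R=R_\C$ and $S=S_\C=R\otimes_{\C[x]}\C[X]$. The group $\SL_2(\C)$ acts on $\C[X]$ by left multiplication on $X$, and its ring of invariants is the polynomial ring $\C[\Delta_1,\Delta_2,\Delta_3]=\C[x]$. The isotypic decomposition of $\C[X]$ is a decomposition of $\C[x]$-modules. Tensoring it with $R$ shows that $S^{\SL_2(\C)}=R$. It also shows that the Reynolds operator of $\C[X]$ extends to an $R$-linear retraction $\kappa:S\to R$. So $R\to S$ is pure.

Let $\m\subseteq R$ and $\n=\m S+(X)S$ be the origins. The Reynolds operator of $\C[X]$ preserves degrees, and the $\Delta_i$ are quadrics. Hence $\kappa((X)^iS)\subseteq\m^{\lceil i/2\rceil}$, and so $\kappa(\n^{2j})\subseteq\m^j$ for all $j$. If $M$ is an $R$-module killed by $\m^j$, then $\kappa$ induces a retraction of $M\to M\otimes_RS/\n^{2j}$. Therefore $M\to M\otimes_RS_\n$ is injective. The injective hull $E$ of $R/\m$ is a directed union of such modules, so $E\to E\otimes_RS_\n$ is injective. By the standard criterion for purity over a Noetherian local ring \cite[Proposition 6.11]{HR74}, the map $R_\m\to S_\n$ is pure.
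\end{proof}

\begin{cor}\label{ultra}
Let $R$ be the local ring of $R_\C$ at the origin. For every choice of ultrafilter, all ultra-Frobenii $R\to R_\infty$ are pure, although no member of the approximation $(R_p)$ is $F$-pure.
\end{cor}
\begin{proof}
Let $S$ be the local ring of $S_\C$ at the origin. Every $S_p$ is $F$-split, and the ultraproduct of splittings of the maps $F^{e_p}$ splits $F^\epsilon:S_\infty\to S_\infty$. Thus
\[
R\to S\to S_\infty\xrightarrow{F^\epsilon}S_\infty
\]
is a composite of pure maps. It factors through the ultra-Frobenius $R\to R_\infty$, which is therefore pure.
\end{proof}

The following proposition shows what is special about the ring $S_\C$. Its proof adapts the finite submodule argument of Ajit and Apsley \cite{AA26}.

\begin{prop}\label{bounded degree}
Let $R\to S$ be a pure map of finitely generated $\C$-algebras, with a model $R_\Lambda\to S_\Lambda=\Lambda[t]/J$, and let $c>0$. Then the following holds for all closed points $\mu$ in a dense open subset of $\Spec\Lambda$, where $p$ denotes the characteristic of $\Lambda/\mu$. If $S_\mu$ has a splitting induced by $\Phi(U\cdot-)$ with $\deg U\le cp$, then $R_\mu$ is $F$-split.
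\end{prop}
\begin{proof}
Let $r_1,\dots,r_l$ generate $R_\Lambda$ over $\Lambda$, and represent their images in $S_\Lambda$ by polynomials of degree at most $D$. Let $M_\Lambda\subseteq S_\Lambda$ be the $R_\Lambda$-submodule generated by the monomials of degree at most $c+lD$. The map $R\to M_\Lambda\otimes_\Lambda\C$ is a pure map of finitely generated $R$-modules, so it splits. After localizing $\Lambda$ at one element, we may assume that $R_\Lambda\to M_\Lambda$ has a retraction $\kappa$. By generic freeness \cite[Lemma 8.1]{HR74}, we may also assume that $S_\Lambda/M_\Lambda$ is free over $\Lambda$. Then $M_\mu\subseteq S_\mu$ for all $\mu$.

Let $\phi$ be a splitting of $S_\mu$ as in the statement. The products $r_1^{a_1}\cdots r_l^{a_l}$ with $0\le a_i<p$ generate $R_\mu$ over its subring of $p$-th powers. Their images under $\phi$ are represented by polynomials of degree at most $c+lD$. Hence $\phi(R_\mu)\subseteq M_\mu$, and $\kappa_\mu\circ\phi$ restricts to a splitting of $R_\mu$.
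\end{proof}

\begin{rem}
If $S$ is positively graded over $\C$, we may replace $U$ by its homogeneous component of weighted degree $(p-1)\sum_i\deg t_i$. So dense $F$-pure type does descend from such a ring to all its finitely generated pure subalgebras. For the ring $S_\Z$ of Theorem \ref{main}, in contrast, the proposition shows that the least degree of a polynomial $U$ inducing a splitting modulo $p$ grows faster than any linear function of $p$.
\end{rem}

\begin{ques}\label{question}
Does dense $F$-pure type descend along a pure map $R\to S$ of finitely generated $\C$-algebras if $R$ and $S$ are normal?
\end{ques}

We finish with a second application of Theorem \ref{realization}. Encoding computations in polynomial identities is a classical idea; compare Mayr and Meyer \cite{MM82}.

A {\it counter machine} has $r$ counters with values in $\N$ and finitely many states $0,1,\dots$. It starts in state $1$ and halts when it reaches state $0$. Each state $s\neq0$ carries one instruction, of one of two kinds:
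\begin{enumerate}
\item[(a)] add $1$ to counter $i$ and go to state $s'$;
\item[(b)] if counter $i$ is zero, go to state $s'$; otherwise subtract $1$ from it and go to state $s''$.
\end{enumerate}
To run the machine {\it on input $a$} means to start it with counters $(a,0,\dots,0)$. By Minsky \cite{Min67}, no algorithm decides whether a given counter machine halts on input $0$.

\begin{lem}\label{machines}
From a counter machine $\mathcal{M}$ one can construct a system $\E$ over $A=\Z$ such that the following hold for every field $k$ of characteristic $p>0$.
\begin{enumerate}
\item If $\mathcal{M}$ does not halt on input $p$, then $\bc_\E(k)=0$.
\item If $\mathcal{M}$ halts on input $p$ and no counter exceeds $2p-2$ during the run, then $\bc_\E(k)=k$.
\end{enumerate}
\end{lem}
\begin{proof}
We identify the configuration with state $s$ and counters $\nu\in\N^r$ with the element $u^\nu e_s$ of the free module $\bigoplus_sk[u]e_s$. Form a finite list of vectors $v_j$ as follows.
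\begin{itemize}
\item The list contains $e_0$.
\item An instruction of kind (a) contributes $e_s-u_ie_{s'}$.
\item An instruction of kind (b) contributes $u_ie_s-e_{s''}$ and the {\it test vector} $e_s-e_{s'}$.
\end{itemize}
Introduce an unknown $\gamma_j$ for each $v_j$. If $v_j$ is a test vector for counter $i$, impose the equation $\gamma_j=\gamma_j|_{u_i=0}$. Introduce three more unknowns $b,\rho,\eta$, where $b$ plays the role of $g_1$, and impose
\begin{gather*}
b(u)=b(0),\qquad \rho(u)=\rho(u_1,0,\dots,0),\qquad \rho(u)=u_1^2\eta(u),\\
\rho(u)+b(u)=\rho(u_1+1,u_2,\dots,u_r),\qquad \rho\,e_1=\sum_j\gamma_jv_j .
\end{gather*}
The last equation is read coordinatewise. By Lemma \ref{Artin-Schreier}, the first four equations say, for a small solution, that $b\in k$, $\rho=bu_1^p$ and $\eta=bu_1^{p-2}$. Note that $u_1^pe_1$ is the initial configuration on input $p$.

Each permitted product of a monomial with a vector $v_j$ is either a configuration in state $0$, or the difference between a configuration and its successor. Conversely, all of these are such products.

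(1) Let $\chi$ be the $k$-linear functional which is $0$ on the configurations from which $\mathcal{M}$ eventually halts, and $1$ on all other configurations. It vanishes on $\sum_j\gamma_jv_j$. Hence every small solution has $b=\chi(bu_1^pe_1)=0$.

(2) Let $C_0,\dots,C_T$ be the configurations of the run. The identity
\[
u_1^pe_1=\sum_{i=0}^{T-1}(C_i-C_{i+1})+C_T
\]
gives a solution with $b=1$. Every monomial occurring in the $\gamma_j$ divides the monomial of some $C_i$, so this solution is small.
\end{proof}

\begin{thm}\label{undecidable}
There is no algorithm which, given a finite presentation of a $\Z$-algebra $R_\Z$ with $R_\C$ reduced, decides whether $R_\C$ is of dense $F$-pure type. The same is true for $F$-pure type.
\end{thm}
\begin{proof}
Given a counter machine $\mathcal{M}_0$, let $\mathcal{M}$ be the machine that first empties counter $1$ and then runs $\mathcal{M}_0$. Let $\E$ be the system of Lemma \ref{machines} for $\mathcal{M}$, and put $R_\Z=\mathscr{R}(\E)$. All our constructions are explicit, so a presentation of $R_\Z$ is computable from $\mathcal{M}_0$. We apply Theorem \ref{realization} with $B=k$ and $\n_B=0$. It shows first that $R_\C$ is reduced.

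Suppose that $\mathcal{M}_0$ halts on input $0$. Then Lemma \ref{machines}(2) applies for all large $p$, so $R_k$ is $F$-split for every perfect field $k$ of large characteristic. Thus $R_\C$ is of $F$-pure type.

Suppose that $\mathcal{M}_0$ does not halt on input $0$. Then Lemma \ref{machines}(1) applies for all $p$, so no $R_k$ with $k$ perfect of positive characteristic is $F$-pure. Thus $R_\C$ is not of dense $F$-pure type.

An algorithm for either property would therefore solve the halting problem.
\end{proof}

\begin{rem}
Lemma \ref{machines} also lets one prescribe the primes of $F$-pure reduction. For example, trial division gives a counter machine that halts on input $p$ exactly when $p+2$ is prime, with all counters at most $p+2$. For $p\ge5$, the associated ring is $F$-pure modulo $p$ if and only if $p+2$ is prime. So it is of dense $F$-pure type if and only if there are infinitely many twin primes.
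\end{rem}

\end{document}
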